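# A direct proof of the grazing collision limit for the fuzzy Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Golubkov and He derived the fuzzy Landau equation as a grazing limit by a variational method. We give a direct proof. Weak compactness and one Cauchy–Schwarz inequality identify the limit, and a commutator of translations replaces velocity averaging. We also show that the original statement needs a correction for Maxwell molecules.

## 1. Setting and result

Fix $d\ge2$ and $T>0$. Write $y=(x,v)\in\mathbb R^{2d}$, $Y=(y,y_*)$, $z=v-v_*$, and
$$\mathcal T=\partial_t+v\cdot\nabla_x,\qquad \nabla_0=\nabla_v-\nabla_{v_*},\qquad P=|z|^2I-z\otimes z .$$
For a density $f$ and a test function $\phi$, put $F=ff_*$ and $\Phi=\phi+\phi_*$. Let $H(f)=\int f\log f$.

A collision is described by $\theta\in[0,\pi/2]$ and a unit vector $p\perp z$. A prime denotes evaluation at
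$$v'=v+h,\qquad v_*'=v_*-h,\qquad h=\tfrac12\big((\cos\theta-1)z+|z|\sin\theta\,p\big).$$
Thus $|h|=|z|\sin(\theta/2)$. Set
$$d\mu^\varepsilon=\kappa^\varepsilon(x-x_*)A_0(|z|)\beta^\varepsilon(\theta)\,d\theta\,dp\,dY,\qquad \beta^\varepsilon(\theta)=(\pi/\varepsilon)^3\beta(\pi\theta/\varepsilon).$$

The assumptions are those of [DGH].

- **(A1)** Either $A_0(r)=r^\gamma$ with $-2\le\gamma\le1$ and $\gamma>-d$, or $A_0(r)\asymp\langle r\rangle^\gamma$ with $\gamma\le1$ and $|A_0(\lambda r)-A_0(r)|\le C(\lambda-1)\langle r\rangle$ for $1<\lambda\le\sqrt2$.
- **(A2)** $\beta$ is supported in $[0,\pi/2]$, where $\beta\ge c\theta^{-1-\nu}$ for some $\nu\in(0,2)$, and $|S^{d-2}|\int\theta^2\beta=8(d-1)$.
- **(A3)** The $\kappa^\varepsilon$ are even, uniformly bounded, uniformly positive on each ball, and converge pointwise to $\kappa$. (Evenness is implicit in [DGH].)
- **(A4)** The probability densities $f_0^\varepsilon$ converge weakly to $f_0$, and $H(f_0^\varepsilon)\to H(f_0)<\infty$.

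The Boltzmann and Landau dissipations are
$$D^\varepsilon=\frac14\int(F'-F)\log\frac{F'}F\,d\mu^\varepsilon,\qquad D_L=\frac12\int\kappa A_0F\,\xi\cdot P\xi\,dY .$$
Here $P\xi=P\nabla_0\log F$, meaning that $P\nabla_0F=FP\xi$ weakly on $\{z\ne0\}$.

An *H-solution* is a weakly continuous curve of probability densities, bounded in $L\log L$, whose dissipation and moment $\int(\langle x\rangle^2+\langle v\rangle^{2+\gamma_+})f$ are integrable in time. For $\phi\in C_c^\infty$ it satisfies, respectively,
$$\Big[\int f\phi\Big]_0^t=\int_0^t\!\!\int f\,\mathcal T\phi-\frac14\int_0^t\!\!\int(F'-F)(\Phi'-\Phi)\,d\mu^\varepsilon, \tag{B}$$
$$\Big[\int f\phi\Big]_0^t=\int_0^t\!\!\int f\,\mathcal T\phi-\frac12\int_0^t\!\!\int\kappa A_0F\,\xi\cdot P\nabla_0\Phi . \tag{L}$$
As in [DGH, Remark 2.16], the $f^\varepsilon$ are H-solutions of (B) such that, for all $t$,
$$\int(\langle x\rangle^2+\langle v\rangle^{2+\gamma_+})f_t^\varepsilon\le C,\qquad H(f_t^\varepsilon)+\int_0^tD^\varepsilon\le H(f_0^\varepsilon). \tag{1}$$

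**Theorem.** Assume (A1)–(A4) and (1). If $\gamma=0$, assume also that $\int|v|^2f_0^\varepsilon\to\int|v|^2f_0$. Then the following hold along a subsequence.

**(a)** $f_t^\varepsilon\rightharpoonup f_t$ in $L^1$ for every $t$, and $f$ is an H-solution of (L) with datum $f_0$.

**(b)** $f^\varepsilon\to f$ in $L^1((0,T)\times\mathbb R^{2d})$, and $f\in C([0,T];L^1)$.

**(c)** $\sqrt{f_t^\varepsilon}\to\sqrt{f_t}$ in $L^2(\mathbb R^{2d})$ for every $t\in[0,T]$, in each of two cases:

1. the $f^\varepsilon$ are renormalised, as they are taken to be in [DGH, §4.1] (see (R) in §5);
2. $\kappa(x+\bar x)\le C\kappa(x)$ for all $x$ and all $|\bar x|\le1$.

The proofs apply equally for $x\in\mathbb T^d$.

### Relation to the original statement

This is [DGH, Theorem 2.17], with two qualifications.

First, the energy hypothesis at $\gamma=0$ is absent there. Without it the statement is false (§7).

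Second, [DGH] state without proof, and then use, that their solutions satisfy the renormalised equation. In that setting, case 1 gives their full conclusion for all their kernels. I do not prove that every H-solution is renormalised. Instead, (a), (b) and case 2 do not use this property. Case 2 includes the torus and all examples in [DGH], namely $\kappa\asymp e^{-c\langle x\rangle}$ and $\kappa\asymp\langle x\rangle^{-c}$. If non-renormalised H-solutions exist and $\kappa$ also violates condition 2, I obtain strong convergence only at almost every time.

### Previous work and what is new

Villani [V] treated the homogeneous grazing limit through H-solutions, and Carrillo, Delgadino and Wu [CDW] gave a variational proof. The only proof I know in the fuzzy case is [DGH]. It uses dual dissipation potentials, compactness and minimisation of fluxes, an elliptic equation from [CDW], the variational characterisation of [DH1], and an averaging lemma.

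None of these is used here. The proof occupies §§2–5, and §§6–7 are complements. Beyond standard real analysis, it uses only the pre/post-collisional change of variables and Bobylev's identity. The main simplification is that $f^\varepsilon\otimes f^\varepsilon$ converges weakly, so both the equation and the sharp dissipation bound follow from expressions *linear* in $F$.

## 2. Preliminaries

Constants do not depend on $t$ or on small $\varepsilon$. We omit $\varepsilon$ when no confusion can arise. Second moments control the negative part of the entropy, and $A_0|z|^2\le C\langle z\rangle^{2+\gamma_+}$. Hence
$$\int f_t^\varepsilon|\log f_t^\varepsilon|+\int_0^TD^\varepsilon+\int F_t^\varepsilon|h|^2d\mu^\varepsilon\le C. \tag{2}$$
In particular, the $f_t^\varepsilon$ are tight and uniformly integrable.

Call a function *invariant* if it depends only on $x,x_*,v+v_*,|z|$. Such functions are unchanged by collisions and annihilated by $P\nabla_0$.

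The pre/post-collisional involution preserves $\theta$ and $dp\,dY$, and sends $h$ to $-h$. Call $\zeta$ *odd* if it changes sign under this involution. Since $(a-b)^2\le\frac{a+b}2(a-b)\log\frac ab$, Cauchy–Schwarz gives Villani's estimate for odd $\zeta$:
$$\int|F'-F|\,|\zeta|\,d\mu^\varepsilon\le2\sqrt{D^\varepsilon}\Big(\int F\zeta^2d\mu^\varepsilon\Big)^{1/2}. \tag{3}$$
We also use
$$\int(F'-F)\zeta\,d\mu^\varepsilon=-2\int F\zeta\,d\mu^\varepsilon, \tag{4}$$
where $p$ is integrated first on the right. In both uses below, (4) follows by applying the involution on $\{\theta>\theta_0\}$ and letting $\theta_0\to0$ by dominated convergence.

By (B), (2) and (3), $|\int(f_t^\varepsilon-f_s^\varepsilon)\phi|\le C_\phi|t-s|^{1/2}$. Arzelà–Ascoli and Dunford–Pettis give a subsequence with $f_t^\varepsilon\rightharpoonup f_t$ in $L^1$, uniformly in $t$. The limit is weakly continuous and inherits the moment and entropy bounds.

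The products $F_t^\varepsilon$ are tight, uniformly integrable, and converge on product sets. So $F_t^\varepsilon\rightharpoonup F_t$ in $L^1$. By Egorov's theorem,
$$\iint F^\varepsilon a^\varepsilon\to\iint Fa\quad\text{if }a^\varepsilon\to a\text{ pointwise and boundedly.} \tag{5}$$

We will also need a standard consequence of strict convexity [Vi].

**Lemma 1.** Let $u_n\rightharpoonup u$ in $L^1$ be probability densities with bounded entropies and second moments. Let $\alpha$ be continuous and strictly concave, with $0\le\alpha(s)\le1+s$. Then $u_n\to u$ in $L^1$ if either

- $\limsup H(u_n)\le H(u)$, or
- $\liminf\int\chi\alpha(u_n)\ge\int\chi\alpha(u)$ for all $0\le\chi\in C_c^\infty$.

*Proof.* The functional $\mathcal G=H$, or $\mathcal G=-\int\chi\alpha(\cdot)$, is weakly lower semicontinuous on such sequences. Thus $\mathcal G(u_n)+\mathcal G(u)-2\mathcal G(\frac{u_n+u}2)\to0$. The integrand is nonnegative, so strict convexity gives local convergence in measure. Vitali's theorem concludes. ∎

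## 3. Identification of the limit

### Local limits

By (A2) and $\int p\otimes p\,dp=\frac{|S^{d-2}|}{d-1}|z|^{-2}P$, locally uniformly in $z$,
$$\int h\,\beta^\varepsilon d\theta\,dp\to-2(d-1)z=\nabla_0\cdot P,\qquad \int h\otimes h\,\beta^\varepsilon d\theta\,dp\to2P,\qquad \int|h|^3\beta^\varepsilon d\theta\,dp\to0 .$$
Let $\Xi(t,Y)$ be a smooth vector field, and let $\zeta$ be odd. Suppose that both vanish for $Y$ outside a compact subset of $\{z\ne0\}$, and that
$$\zeta=h\cdot\Xi+\tfrac12h\otimes h:\nabla_0\Xi+O(|h|^3).$$
Then (4) and (5) give, on any time interval,
$$\begin{aligned}\iint\big((F^\varepsilon)'-F^\varepsilon\big)\zeta\,d\mu^\varepsilon&\to-2\iint\kappa A_0F\,\nabla_0\cdot(P\Xi),\\ \iint F^\varepsilon\zeta^2d\mu^\varepsilon&\to2\iint\kappa A_0F\,\Xi\cdot P\Xi .\end{aligned} \tag{6}$$

### The dissipation

Take any $\Xi\in C_c^\infty((0,t)\times\{z\ne0\})$ and $\zeta=\frac12h\cdot(\Xi+\Xi')$. Passing to the limit in (3) gives
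$$\Big|\iint\kappa A_0F\,\nabla_0\cdot(P\Xi)\Big|^2\le2\Big(\liminf\int_0^tD^\varepsilon\Big)\iint\kappa A_0F\,\Xi\cdot P\Xi .$$
By the Riesz representation theorem, there is a field $\xi$ such that
$$-\iint\kappa A_0F\,\nabla_0\cdot(P\Xi)=\iint\kappa A_0F\,\xi\cdot P\Xi,\qquad \int_0^tD_L\le\liminf\int_0^tD^\varepsilon\quad\text{for all }t. \tag{7}$$
The weight $\kappa A_0$ is invariant, and locally bounded above and below on $\{z\neq0\}$. Approximating its inverse by smooth invariant functions turns the first identity into $P\nabla_0F=FP\xi$, as required.

### Large velocities

The next lemma is a Povzner-type estimate. The use of a concave approximation of the energy follows Lu [L].

**Lemma 2.** Let $E=|v|^2+|v_*|^2$. For $\phi\in C_c^\infty$,
$$\lim_{R\to\infty}\limsup_{\varepsilon\to0}\int_0^T\!\!\int_{E>5R^2}F^\varepsilon(\phi'-\phi)^2d\mu^\varepsilon=0 .$$

*Proof.* If $\gamma<0$, then $A_0|z|^2\le C(1+E)^s$ for some $s<1$, and the energy bound suffices.

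Let $\gamma\ge0$. The initial energies converge, by hypothesis if $\gamma=0$ and by (1) otherwise. Put $e=|v|^2$ and $\lambda=\sin^2(\theta/2)$. Then
$$e'-e=e_*-e_*'=\lambda(e_*-e)+\eta,\qquad \eta=\tfrac12|z|\sin\theta\;p\cdot(v+v_*).$$
Here $\eta$ is odd in $p$, and $|\eta|\le2\theta|v||v_*|$ because $p\cdot v=p\cdot v_*$.

Let $\psi(e)=R^2(1-\exp(-e/R^2))$, whose second derivative is bounded by $R^{-2}$. Expanding in $\eta$, the $p$-average of $\psi(e')+\psi(e_*')-\psi(e)-\psi(e_*)$ equals $G_R+O(\theta^2ee_*/R^2)$, where
$$G_R=R^2\exp\Big(-\frac{\min(e,e_*)}{R^2}\Big)\big(1-\exp(-\lambda u)\big)\big(1-\exp(-(1-\lambda)u)\big),\qquad u=\frac{|e-e_*|}{R^2}.$$
By (2) and (3), equation (B) extends to the bounded Lipschitz function $\psi(|v|^2)$. Since $\int A_0(1+e)(1+e_*)F\le C$, identity (4) yields
$$\Big[\int f^\varepsilon\psi(e)\Big]_0^T=\frac12\iint F^\varepsilon G_R\,d\mu^\varepsilon+O(R^{-2}).$$
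We have $0\le G_R\le\lambda|e-e_*|\min(1,u)$. Letting $R\to\infty$ at fixed $\varepsilon$ therefore shows that energy is conserved. As $\psi(e)\le e$, it follows that
$$\limsup_{\varepsilon\to0}\frac12\iint F^\varepsilon G_R\,d\mu^\varepsilon\le\int f_0\,(e-\psi(e))+CR^{-2}\xrightarrow[R\to\infty]{}0. \tag{8}$$

Now let $E>5R^2$ with $R$ large.

- If $|v|\le R$, then $|v_*|\ge2R$, so $G_R\ge c\min(R^2,\theta^2e_*)\ge c(\phi'-\phi)^2$. Use (8).
- If $|v|>R$, then $\phi=0$, and $\phi'\ne0$ forces $|h|\ge R/2$. So $(\phi'-\phi)^2\le C|h|^2/R^2$. Use (2). ∎

### Proof of (a)

Take smooth invariant cutoffs $0\le\chi_n\le1$, compactly supported in $\{z\ne0\}$ and eventually equal to $1$ on each compact subset of it. On $\{E\le5R^2\}$ the function $A_0|z|^2$ is bounded. So tightness and uniform integrability of $F^\varepsilon$, Lemma 2, and the symmetry $y\leftrightarrow y_*$ give
$$\lim_n\limsup_\varepsilon\iint(1-\chi_n)F^\varepsilon(\Phi'-\Phi)^2d\mu^\varepsilon=0 .$$
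By (3), inserting $\chi_n$ in the collision term of (B) causes an error that vanishes in the same double limit.

Apply (6) and (7) with $\zeta=\chi_n(\Phi'-\Phi)$ and $\Xi=\nabla_0(\chi_n\Phi)$:
$$\frac14\iint\big((F^\varepsilon)'-F^\varepsilon\big)\chi_n(\Phi'-\Phi)\,d\mu^\varepsilon\to\frac12\iint\chi_n\kappa A_0F\,\xi\cdot P\nabla_0\Phi .$$
Let $n\to\infty$, by dominated convergence. The other terms of (B) are linear in $f^\varepsilon$, so (L) holds. ∎

## 4. Strong convergence

### Regularity in $v$

This step is a short form of the Fourier argument of [ADVW].

Take any $L$ so large that $\{|x|,|v|\le L\}$ has $f_t^\varepsilon$-mass at least $3/4$. Choose $r>0$ so that every set $\{|x|\le L,\ |v-v_0|\le3r\}$ has mass at most $1/4$. Fix $v_0$, and take $\chi,\tilde\chi\in C_c^\infty(\mathbb R^d;[0,1])$ such that

- $\chi$ is supported in $B_r(v_0)$ and equals $1$ near $v_0$;
- $\tilde\chi$ vanishes on $B_{2r}(v_0)$ and equals $1$ on $B_L\setminus B_{3r}(v_0)$.

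Put $g=1_{|x|\le L}\chi\sqrt{f^\varepsilon}$, $\tilde g=1_{|x|\le L}\tilde\chi\sqrt{f^\varepsilon}$ and $m(v)=\int\tilde g^2dx$.

Write $G=g\tilde g_*=X\sqrt F$, where $X$ is the product of the cutoffs. Then
$$G'-G=X'(\sqrt{F'}-\sqrt F)+(X'-X)\sqrt F .$$
We have $\kappa^\varepsilon A_0\ge c$ where $X'\ne0$, and $|X'-X|\le C|h|$. Since $4(\sqrt a-\sqrt b)^2\le(a-b)\log\frac ab$,
$$\int(G'-G)^2\beta^\varepsilon\,d\theta\,dp\,dY\le C(1+D^\varepsilon). \tag{9}$$

Fix $\theta$. The inequality $2\tilde g_*\tilde g_*'\le\tilde g_*^2+\tilde g_*'^2$ and the involution give
$$\int(G'-G)^2dp\,dY\ge2\int m_*\,g(g-g')\,dp\,dv_*dy .$$
Let $\hat g$ be the unitary Fourier transform in $v$, and let $\hat m(k)=\int me^{-ik\cdot v}dv$. Bobylev's identity (see [ADVW]) states that
$$\int m_*gg'\,dp\,dv_*dv=\int\hat m(k^-)\hat g(k^+)\overline{\hat g(k)}\,dp\,dk,$$
where $k^\pm=\frac12\big(k\pm(k\cos\theta+|k|p\sin\theta)\big)$ and $p\perp k$ on the right.

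Twice the integrand is at most $|\hat m(k^-)||\hat g(k)|^2+\hat m(0)|\hat g(k^+)|^2$ in modulus. Also $|k^+|=|k|\cos(\theta/2)$, so rotation invariance gives $\int|\hat g(k^+)|^2dp\,dk=\cos^{-d}(\theta/2)\int|\hat g(k)|^2dp\,dk$. Therefore
$$\int(G'-G)^2dp\,dY\ge\int\big(\hat m(0)-|\hat m(k^-)|\big)|\hat g(k)|^2dp\,dk\,dx-C\theta^2. \tag{10}$$

For a suitable phase $\tau$, we have $\hat m(0)-|\hat m(k)|=\int m\,(1-\cos(k\cdot v+\tau))$. The functions $m$ have mass at least $1/2$, are supported in a fixed ball, and are uniformly integrable. For $k\neq0$, the part of that ball where $1-\cos(k\cdot v+\tau)\le s^2\min(1,|k|^2)$ is a union of slabs of total measure $O(s)$. Choosing $s$ small gives
$$\hat m(0)-|\hat m(k)|\ge c\min(1,|k|^2).$$
Since $|k^-|=|k|\sin(\theta/2)$, (9) and (10) yield
$$\int_0^T\!\!\int\Psi_\varepsilon(k)|\hat g|^2\le C,\qquad \Psi_\varepsilon(k)=\int\min\big(\pi^2/\varepsilon^2,\theta^2|k|^2\big)\beta(\theta)\,d\theta . \tag{11}$$

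By (A2), $\Psi_\varepsilon(k)\ge c|k|^\nu$ for $|k|\ge1$. Let $\tau_w$ be translation by $w$ in $v$. Plancherel gives $\int_0^T\|\tau_wg-g\|_2^2\le C|w|^\nu$.

Now let $u=\varphi f^\varepsilon$ with $\varphi\in C_c^\infty((0,T)\times\mathbb R^{2d})$. Cauchy–Schwarz and a partition of unity give the first bound below, with $a=\nu/2$. The second follows from (B), (2) and (3):
$$\|\tau_wu-u\|_1\le C|w|^a,\qquad \Big|\int u\,\mathcal T\phi\Big|\le C\big(\|\phi\|_\infty+\|\nabla_v\phi\|_\infty\big). \tag{12}$$

### Transfer to $x$

The idea is Hörmander's [H]; see [N] for a related trajectory method. Fix an even mollifier $\rho$ with $\sqrt\rho\in C_c^\infty(B_1)$. For convolution in $(x,v)$ with a kernel $M$,
$$\mathcal T(M*u)=M*\mathcal Tu+(v\cdot\nabla_xM)*u. \tag{13}$$

**Lemma 3.** Suppose $\|u\|_{L^1(\mathbb R^{1+2d})}\le C$ and (12) holds with $0<a\le1$. Then
$$\omega(r)=\sup_{|\bar x|\le r}\|u(t,x+\bar x,v)-u\|_1$$
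tends to $0$ as $r\to0$, at a rate depending only on $C,a,d$.

*Proof.* Mollification in $x$ preserves the hypotheses, so we may assume $\omega(r)\le C_ur$.

Let $S_su=u(t+s,x+sv,v)$ and $M=\rho_\eta(x)\rho_\delta(v)$. By (12) and (13), $\mathcal T(M*u)$ is a measure of mass at most $C(1/\delta+\delta/\eta)$. Comparing $u$ with $M*u$ gives
$$\|S_su-u\|_1\le2\omega(\eta)+C(\delta^a+s/\delta+s\delta/\eta).$$
The product of isometries $S_s\tau_wS_{-s}\tau_{-w}$ is translation by $-sw$ in $x$. It moves $u$ by at most $2\|S_su-u\|_1+2\|\tau_wu-u\|_1$.

For $q<1$, take $|w|\le q$, $\delta=q^3$, $s=q^4$ and $\eta=q^6$. This gives
$$\omega(q^5)\le4\omega(q^6)+Cq^a .$$
Iterate with $q_j=q^{(6/5)^j}$. The remainder $4^j\omega(q_j^5)\le C_u4^jq_j^5$ tends to zero. Hence $\omega(q^5)\le C\sum_j4^jq_j^a$, which tends to $0$ with $q$. ∎

### Proof of (b)

Let $M=\rho_\delta(x)\rho_\delta(v)$. By (12) and Lemma 3, $\|\varphi f^\varepsilon-M*(\varphi f^\varepsilon)\|_1\to0$ as $\delta\to0$, uniformly in $\varepsilon$. For fixed $\delta$, weak convergence at each time gives $M*(\varphi f^\varepsilon)\to M*(\varphi f)$ pointwise and boundedly, with fixed compact support. Together with tightness, this proves $f^\varepsilon\to f$ in $L^1$. After a further extraction, $f_s^\varepsilon\to f_s$ in $L^1$ for almost every $s$.

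As $\varepsilon\downarrow0$, $\Psi_\varepsilon$ increases to $c|k|^2$. So (11) and Fatou's lemma give $\nabla_v\sqrt f\in L^2([0,T]\times K)$ for compact $K$. In particular, $P\xi=P\nabla_0\log F$ also holds pointwise almost everywhere on $\{F>0\}$.

Equation (L) reads $\mathcal Tf=\nabla_v\cdot J$, with $J=\int\kappa A_0FP\xi\,dy_*$. By Cauchy–Schwarz,
$$\int_0^T\!\!\int\langle v\rangle^{-2-\gamma_+}|J|^2/f\le C\int_0^TD_L<\infty. \tag{14}$$
Use (13), the bound $\|v\cdot\nabla_xM\|_1\le C$, and the inequality $|M*j|^2/(M*f)\le M*(|j|^2/f)$ for $j=J$ and $j=\nabla_vf$. For $\chi\in C_c^\infty(\mathbb R^{2d})$ and a compact neighbourhood $K$ of its support, they give
$$\Big|\frac d{dt}\int\chi\log(1+M*f)\Big|\le C+C\int_K\frac{|\nabla_vf|^2+|J|^2}f .$$
The right side is integrable in time and independent of $\delta$. Thus $t\mapsto\int\chi\log(1+f_t)$ is continuous, and Lemma 1 gives $f\in C([0,T];L^1)$. ∎

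## 5. Convergence at every time: case 1

The renormalisations in [DGH, §4.1] are $\alpha(s)=\sqrt s/(1+r\sqrt s)$, with $r>0$ for singular $A_0$ and $r=0$ otherwise. We need only one such $\alpha$, and $r>0$ is always allowed. We also need only the inequality left after dropping the term that has a sign by concavity. In the formulation of Alexandre and Villani [AV], it says that for $0\le\chi\in C_c^\infty(\mathbb R^{2d})$, in $\mathcal D'(0,T)$,
$$\begin{aligned}\frac d{dt}\int\chi\alpha(f)\ge{}&\int\alpha(f)\,v\cdot\nabla_x\chi+\int\alpha(f)f_*(\chi'-\chi)\,d\mu^\varepsilon\\&+\int\chi\,\big(f\dot\alpha(f)-\alpha(f)\big)\kappa^\varepsilon S^\varepsilon f_*\,dY .\end{aligned} \tag{R}$$
Here $f=f^\varepsilon$, $\dot\alpha$ is the derivative of $\alpha$, and
$$S^\varepsilon=|S^{d-2}|\int\Big[\cos^{-d}(\theta/2)\,A_0\big(|z|/\cos(\theta/2)\big)-A_0(|z|)\Big]\beta^\varepsilon d\theta .$$

We have $|f\dot\alpha-\alpha|\le\alpha$, and (A1) gives $|S^\varepsilon|\le C(A_0+\langle z\rangle)$. Taylor's formula gives $|\int(\chi'-\chi)\beta^\varepsilon dp\,d\theta|\le C\langle z\rangle^2$. Outside the support of $\chi$, the second integrand is nonnegative. So the right side of (R) is at least
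$$-C\int_{y\in\operatorname{supp}\chi}\alpha(f)f_*\,(1+A_0)\langle z\rangle^2dY\ge-C_\chi .$$
For the last inequality use (1), together with boundedness of $\alpha$ and $\gamma>-d$ if $A_0$ is singular, and with $\alpha(f)\le1+f$ otherwise.

Hence, for almost every $s$, all $\varepsilon$ in the sequence, and almost every $t>s$,
$$\int\chi\alpha(f_t^\varepsilon)\ge\int\chi\alpha(f_s^\varepsilon)-C_\chi(t-s).$$
This extends to every $t>s$, because $f^\varepsilon$ is weakly continuous and the left side is weakly upper semicontinuous.

Let $\varepsilon\to0$ and then $s\uparrow t$, using both assertions of (b). We obtain $\liminf\int\chi\alpha(f_t^\varepsilon)\ge\int\chi\alpha(f_t)$. By Lemma 1, $f_t^\varepsilon\to f_t$ in $L^1$. At $t=0$, use (A4) and Lemma 1. Finally, $\|\sqrt{f_t^\varepsilon}-\sqrt{f_t}\|_2^2\le\|f_t^\varepsilon-f_t\|_1$. ∎

## 6. Complement: case 2, without renormalisation

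It suffices to prove the entropy identity
$$H(f_t)+\int_0^tD_L=H(f_0). \tag{15}$$
Indeed, (1), (A4) and (7) then give $\limsup H(f_t^\varepsilon)\le H(f_t)$, and Lemma 1 applies. This route does not need the compactness argument of §4.

We use the commutation of Gaussian convolution with rotations, as in [E, DH2]. In [DH2] this gives (15) for $A_0\asymp\langle z\rangle^\gamma$. The factor $q$ below is new and allows power laws.

**Mollified entropy.** Let $\Gamma_\delta$ be the centred Gaussian of covariance $\delta^2I$. Put $M=\rho_{\sqrt\delta}(x)\Gamma_\delta(v)$ and $g=M*f$. By (13),
$$\mathcal Tg=\nabla_v\cdot(M*J-\delta^2\nabla_xg).$$
Multiply by $\log(1+g/\lambda)$, integrate, and let $\lambda\downarrow0$, using conservation of mass. Dominated convergence is justified by (14), the moment bound, and $|\nabla g|^2/g\le(|\nabla M|^2/M)*f$. Applied separately in $x$ and $v$, the last inequality also gives $\delta^2\int|\nabla_xg||\nabla_vg|/g\le C\sqrt\delta$. Thus
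$$\big[H(g)\big]_0^t=-\int_0^t\!\!\int J\cdot(M*\nabla_v\log g)+O(\sqrt\delta). \tag{16}$$
By Jensen's inequality and lower semicontinuity, the left side tends to $[H(f)]_0^t$.

**The collision term.** Fix a time with $D_L<\infty$. Let $Y$ be a random variable with density $F$. Let $W$ be $Y$ plus independent noise with density $M\otimes M$, so that $W$ has density $G=gg_*$. Write $z+n$ for the relative velocity of $W$.

Set $z\wedge a=(z_ia_j-z_ja_i)_{i<j}$, so that $a\cdot Pb=(z\wedge a)\cdot(z\wedge b)$. Put $w=\kappa A_0$ and
$$u=z\wedge\xi,\qquad u_\delta=z\wedge\mathbb E[\nabla_0\log G(W)\mid Y].$$
In $L^2(wF)$ we have $D_L=\frac12\|u\|^2$, and the inner integral in (16) is $\frac12\langle u,u_\delta\rangle$.

The operator $\mathcal R=z\wedge\nabla_0$ generates rotations of $z$, and $\mathcal RF=Fu$. Let $V=\mathcal R\log G$. The transition kernel from $Y$ to $W$ is unchanged when both relative velocities are rotated, so it commutes with $\mathcal R$. This applies to $\log G$: at positions where $G\not\equiv0$, it is smooth in the velocities, with polynomially bounded gradient.

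Both $\mathcal RF$ and $V$ have mean zero on the spheres on which the invariants are constant. We may therefore subtract from the kernel, when $|z|<\delta$, its value at $z=0$. This gives
$$V(W)=\mathbb E[q\,u(Y)\mid W],\qquad u_\delta(Y)=\mathbb E[q\,V(W)\mid Y], \tag{17}$$
where
$$q=1-1_{|z|<\delta}\exp\Big(-\frac{2n\cdot z+|z|^2}{4\delta^2}\Big),\qquad |q|\le C\min(1,|z|/\delta)\,e^{|n|/\delta}.$$

Put $w_\delta=\kappa A_0(\delta+|z|)$. By condition 2 and (A1), the ratio $w_\delta(W)/w_\delta(Y)$ and its inverse are at most $C(1+|n|/\delta)^{|\gamma|}$. Also $\min(1,|z|/\delta)^2w_\delta^{\pm1}\le Cw^{\pm1}$, because $|\gamma|\le2$ for the power laws. Since $n/\delta$ is a fixed Gaussian,
$$\mathbb E[q^2w_\delta(W)^{\pm1}\mid Y]\le Cw(Y)^{\pm1}.$$
Two applications of Cauchy–Schwarz in (17) give
$$\|u_\delta\|^2\le C\,\mathbb E\big[w_\delta(W)|V(W)|^2\big]\le C\|u\|^2 .$$
The same bound holds for arbitrary $u$, so (17) defines uniformly bounded operators $\mathcal P_\delta:u\mapsto u_\delta$ on $L^2(wF)$.

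Suppose $a$ and $wb$ belong to $C_c(\{z\ne0\})$. For small $\delta$ we have $q=1$ on their supports, and
$$\langle\mathcal P_\delta a,b\rangle=\mathbb E\big[\mathbb E[a(Y)\mid W]\cdot\mathbb E[(wb)(Y)\mid W]\big]\to\langle a,b\rangle .$$
Indeed, $\mathbb E[a(Y)\mid W]$ is at least as close to $a(Y)$ in mean square as $a(W)$ is, and likewise for $wb$. Such $a$ and $b$ are dense. Hence $\frac12\langle u,u_\delta\rangle\to D_L$, with majorant $CD_L$. Dominated convergence in (16) proves (15). ∎

## 7. The energy hypothesis at $\gamma=0$ cannot be dropped

Take $\kappa^\varepsilon=A_0=1$. Integration by parts and truncation in (L) give, for smooth $\phi(v)$ with bounded Hessian,
$$\frac d{dt}\int f\phi=\int F\big(P:\nabla^2\phi-2(d-1)z\cdot\nabla\phi\big).$$
Thus the mean velocity is conserved, and the velocity covariance satisfies $\dot\Sigma=4(\operatorname{tr}\Sigma)I-4d\Sigma$. So mean $0$ and covariance $\vartheta I$ are preserved. For such solutions and $\phi=e^{-|v|^2}$,
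$$\Big[\int f\phi\Big]_0^t=(d-1)\int_0^t\!\!\int f\,(\vartheta\Delta\phi-v\cdot\nabla\phi). \tag{18}$$

Let $f_0=\Gamma_1(x)\Gamma_1(v)$ and
$$f_0^R=(1-R^{-2})f_0+R^{-2}\Gamma_1(x)\Gamma_R(v).$$
These data have bounded second moments and $\vartheta=2-R^{-2}$. As $R\to\infty$, they converge to $f_0$ in $L^1$. Convexity and lower semicontinuity give $H(f_0^R)\to H(f_0)$.

Let $f^{\varepsilon,R}$ be the Boltzmann solutions considered in [DGH] with datum $f_0^R$. For fixed $R$, part (a) shows that they satisfy (18), with $\vartheta=2-R^{-2}$, up to an error that tends to $0$ uniformly in $t$. Choose $R(\varepsilon)\to\infty$ so slowly that this error still tends to $0$.

The family $f^{\varepsilon,R(\varepsilon)}$ meets all the hypotheses of [DGH], and each of its limit points satisfies (18) with $\vartheta=2$. An H-solution with datum $f_0$ satisfies (18) with $\vartheta=1$. Together these identities would force $\int f_0\Delta\phi=0$, whereas this integral is negative. So no limit point is an H-solution with datum $f_0$. ∎
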